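\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\mathbf e}
\newcommand{\vk}{\mathbf k}
\newcommand{\vl}{\mathbf l}
\newcommand{\vs}{\mathbf s}
\newcommand{\Or}{\mathcal O}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Deflection of charged signals at arbitrary inclination by a Kerr black hole with a dipole magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the weak deflection of a charged particle that approaches a Kerr black hole with a dipole magnetic field from an arbitrary direction. Earlier results for this background are confined to the equatorial plane, outside which the Hamilton-Jacobi equation does not separate. We show that the outgoing direction is a convergent series in the inverse impact parameter $1/b$, uniformly in the orientation. We then obtain the in-plane and out-of-plane deflection angles through fourth order, for any speed $v$. For equatorial motion, the Jacobi-Randers metric gives a closed formula for the term of every order. We prove that this series converges, with an explicit error bound, when $b>3\max\{8M/v^2,\sqrt{|q\mu|/(Ev)}\}$. The balance $q\mu=2MaE$ between the dipole and gravitomagnetic fields removes the second-order anisotropy for every orientation. Away from it, the lens appears displaced by an amount that depends on the charge-to-energy ratio of the signal.
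\end{abstract}

\maketitle

\section{Introduction}

A magnetic dipole of moment $\mu$ in flat spacetime has the potential
\begin{align}
A_\phi=\frac{\mu\sin^2\theta}{r}.
\end{align}
The motion of a charge in this field is St\"ormer's problem~\cite{Stormer}. Its equatorial orbits reduce to quadratures~\cite{Willis}, whereas on inclined orbits the radial and polar motions are coupled. Petterson extended the dipole, as a test field, to the Schwarzschild and Kerr spacetimes~\cite{Petterson}. Charged particles in the Kerr-dipole field can move chaotically~\cite{TK}, and relativistic versions of the problem remain under study~\cite{LH}.

The deflection of unbound charges in these fields is relevant to the lensing of cosmic rays. Li, Wang and Jia found it to fourth order in the Schwarzschild case~\cite{LWJ}. Li and Jia treated the Kerr case to third order with the Jacobi-Randers metric and the Gauss-Bonnet theorem~\cite{LJ}. They observed that the dipole cancels the gravitomagnetic field at second order when $q\mu=2MaE$. The strongest result known to us is that of Wang and Jia~\cite{WJ}. Their series-inversion algorithm runs to any order and allows finite distances. They print the Kerr-dipole angle through fourth order, plot it through seventh, and test the convergence of their method numerically. All three works assume equatorial motion.

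A source and an observer will rarely lie in the equatorial plane of the lens. Inclined deflection is known for Kerr geodesics~\cite{OffI,GS1} and for other separable systems~\cite{OffII}. Those calculations rely on a Carter constant~\cite{Carter}, which the dipole field does not preserve.

In this paper we remove the equatorial restriction. Our main result, Eqs.~\eqref{mainpar} and \eqref{mainperp}, gives both deflection angles through fourth order for every direction of incidence. To our knowledge, these angles have not been obtained before in curved spacetime, even for $a=0$. In the equatorial plane we also give the term of arbitrary order, Eq.~\eqref{allorder}, and an explicit remainder bound, Eq.~\eqref{remainder}.

Several of our tools are borrowed. The change of variable in Sec.~\ref{sec:inv} is that of Ref.~\cite{WJ}. All-order coefficient formulas are known for central potentials~\cite{KP,BCD}, and Ref.~\cite{DHLV} treats equatorial Kerr scattering to all orders in spin. For Schwarzschild light bending, Lagrange inversion and truncation bounds appear in Ref.~\cite{PO}. Encoding a scattering map in one generating function follows Refs.~\cite{GS2,KKKL}, and its first variation is the classical Poincar\'e-Melnikov integral.

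Section~\ref{sec:pre} defines the angles and derives the general formulas. Section~\ref{sec:KD} applies them to the Kerr-dipole background. Section~\ref{sec:dis} discusses the Finslerian effect, the magnetic field and lensing, and Sec.~\ref{sec:con} concludes. Intermediate coefficients are listed in the Appendix. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Deflection angles and the scattering map}\label{sec:pre}

\subsection{Asymptotic data}

Consider a test particle of mass $m$, charge $q$ and energy $E=m/\sqrt{1-v^2}$. We divide all momenta by $Ev$, so that angular momenta are lengths, and write
\begin{align}
\nu=\frac1v,\qquad \kappa=\frac{q\mu}{Ev},\qquad u=\frac1r .
\end{align}
Let $\vs$ be the unit vector along the symmetry axis and $\mathbf n$ the unit vector with polar angles $(\theta,\phi)$. Let $\mathbf J$ be the angular momentum built from $(p_\theta,p_\phi)$, so that
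\begin{align}
J^2=p_\theta^2+\frac{p_\phi^2}{\sin^2\theta},\qquad \ell\equiv p_\phi=\vs\cdot\mathbf J .
\end{align}

The particle arrives along the unit vector $\vk$ with impact vector $b\,\ve$. That is, $\mathbf n\to-\vk$ and $\mathbf J\to b\,\vl$ in the past, where $\vl=\ve\times\vk$. The orientation of the encounter is specified by
\begin{align}
\vs=x\,\ve+y\,\vk+z\,\vl,\qquad x^2+y^2+z^2=1 .
\end{align}
Equatorial motion has $x=y=0$ and $z=s$, where $s=+1$ is prograde and $s=-1$ is retrograde. The outgoing direction $\vk'$ is the future limit of $\mathbf n$. It defines two deflection angles through
\begin{align}\label{angles}
\vk'=\cos\delta_\perp\,(\vk\cos\delta_\parallel-\ve\sin\delta_\parallel)+\vl\sin\delta_\perp .
\end{align}

As in Ref.~\cite{LJ}, we count $M/b$ and $a/b$ as $\Or(\varepsilon)$ and $\kappa/b^2$ as $\Or(\varepsilon^2)$, with $v$ fixed. Orders of dimensionful quantities are counted in units of $b$.

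\subsection{Equatorial orbits of a Jacobi-Randers metric}\label{sec:inv}

We first derive an integration formula. Let $Z$ and $\Psi$ be analytic on a closed disc $|u|\le u_*$ and real for real $u$. Suppose that $\Psi(0)>0$ and that $0<|\Psi|<u_*$ on the disc.

For $|w|\le1$, Rouch\'e's theorem shows that $u=w\Psi(u)$ has exactly one root $u(w)$ in the disc, and that it is simple. The root is real for real $w$, and $w=u/\Psi(u)$ is its inverse. Hence $u(w)$ increases from $0$ to the first positive solution $u_0$ of $u=\Psi(u)$ as $w$ goes from $0$ to $1$. The residue theorem gives, uniformly in $w$,
\begin{align}
\frac{Z}{1-w\Psi'}\bigg|_{u(w)}=\frac1{2\pi i}\oint_{|u|=u_*}\frac{Z\,du}{u-w\Psi}=\sum_{k\ge0}w^k\,[u^k]Z\Psi^k ,
\end{align}
where $[u^k]$ extracts a Taylor coefficient. With $w=\sin\xi$ we have $du/\sqrt{\Psi^2-u^2}=d\xi/(1-w\Psi')$. Therefore
\begin{align}\label{inv}
2\int_0^{u_0}\frac{Z\,du}{\sqrt{\Psi^2-u^2}}=\sum_{k\ge0}I_k\,[u^k]Z\Psi^k,\qquad I_k=\int_0^\pi\sin^k\xi\,d\xi .
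\end{align}
Here $I_0=\pi$, $I_1=2$ and $(k+2)I_{k+2}=(k+1)I_k$.

Orbits of energy $E$ are geodesics of the Jacobi-Randers metric $\sqrt{\alpha_{ij}dx^idx^j}+\beta_idx^i$~\cite{Chanda}. In our normalization, with $\mathcal E=\nu+qA_t/(Ev)$,
\begin{align}\label{JR}
\alpha_{ij}=\Big(\frac{\mathcal E^2}{-g_{tt}}-\nu^2+1\Big)\Big(g_{ij}-\frac{g_{ti}g_{tj}}{g_{tt}}\Big),\qquad
\beta_i=\frac{qA_i}{Ev}-\mathcal E\,\frac{g_{ti}}{g_{tt}} .
\end{align}
On the equatorial plane put $S=r\sqrt{\alpha_{rr}/\alpha_{\phi\phi}}$, $T=u\sqrt{\alpha_{\phi\phi}}$ and $\beta=\beta_\phi$. Conservation of $p_\phi=sb$ gives the orbit equation of Ref.~\cite{LWJ} in the form
\begin{align}
\Big|\frac{d\phi}{du}\Big|=\frac{S}{\sqrt{\Psi^2-u^2}},\qquad \Psi=\frac{T}{b-s\beta}.
\end{align}

Assume that $S(0)=T(0)=1$ and $\beta(0)=0$. Assume also that the three functions are analytic on $|u|\le1/R$, with $|S|\le S_*$, $0<|T|\le T_*$ and $|\beta|\le\beta_*$ there. Then Eq.~\eqref{inv} applies whenever $b>b_*\equiv RT_*+\beta_*$, and its $k=0$ term is $\pi$. Expanding $(b-s\beta)^{-k}$ by the binomial series gives the deflection angle $\delta=\sum_{n\ge1}\delta^{(n)}$, with
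\begin{align}\label{allorder}
\delta^{(n)}=\frac1{b^n}\sum_{k=1}^n\binom{n-1}{k-1}I_k\,[u^k]\,S\,T^k(s\beta)^{n-k}.
\end{align}
Cauchy's estimate and $I_k\le2$ for $k\geq1$ justify this rearrangement and show that
\begin{align}\label{cauchy}
|\delta^{(n)}|\le\frac{2S_*}{b^n}\sum_{k=1}^n\binom{n-1}{k-1}(RT_*)^k\beta_*^{n-k}=\frac{2S_*RT_*}{b_*}\Big(\frac{b_*}{b}\Big)^n .
\end{align}

For a source and a detector at finite $u_1$ and $u_2$, on opposite sides of the periapsis, the same argument gives the swept azimuth. One replaces $I_k$ by $\sum_i\int_{\xi_i}^{\pi/2}\sin^k\xi\,d\xi$, where $\sin\xi_i=u_i/\Psi(u_i)$. These numbers do not exceed $I_k$, so Eq.~\eqref{cauchy} still holds.

\subsection{Generators and the first variation}\label{sec:gen}

The pair $(\mathbf n,\mathbf J)$ is a point of the phase space $T^*S^2$, whose canonical form is $\vartheta=p_\theta d\theta+p_\phi d\phi$. We label an asymptotic state by the point $(\ve,b\,\vl)$. It differs from $(\mp\vk,b\,\vl)$ by a quarter turn about $\vl$, which is a canonical map generated by $J$.

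Let $\bm\varpi$ denote an infinitesimal rotation of the frame $(\ve,\vk,\vl)$. Then $\vartheta=b\,\vk\cdot d\ve=b\,\varpi_l$ and $d\vartheta=db\wedge\varpi_l+b\,\varpi_k\wedge\varpi_e$. A function $\N(b,x,y,z)$ generates a vector field $X_\N$ through $\iota_{X_\N}d\vartheta=-d\N$. Using $dx=\vs\cdot(\bm\varpi\times\ve)$ and its analogues for $y$ and $z$, we find the angular velocity $\bm\Omega$ of the frame and the rate of change of $b$:
\begin{align}\label{flow}
\Omega_l=\partial_b\N,\quad
\Omega_e=\frac{(x\partial_z-z\partial_x)\N}{b},\quad
\Omega_k=\frac{(y\partial_z-z\partial_y)\N}{b},\quad
\dot b=(x\partial_y-y\partial_x)\N .
\end{align}
We write $\exp X_\N$ for the flow over unit time.

Now consider orbits on the level $H_0+\tau H_1=0$, parametrized by the Hamiltonian time $\lambda$. Let them enter and leave a large sphere $r=r_1$ transversally. They define a map $\mathcal S_\tau$ of $T^*S^2$. Regard the action $\mathcal I=\int(p_rdr+\vartheta)$ as a function of the entry point and of $\tau$. Hamilton's equations give
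\begin{align}
d\mathcal I=\vartheta_{\rm out}-\vartheta_{\rm in}-W\,d\tau,\qquad W=\int H_1\,d\lambda .
\end{align}
Take the exterior derivative and contract it with $\partial_\tau$. The result says that the pullback of $\partial_\tau\mathcal S_\tau$ to the entry point is $X_W$. Thus
\begin{align}\label{variation}
\mathcal S_\tau=\mathcal S_0\circ\exp(\tau X_W)+\Or(\tau^2),
\end{align}
with $W$ evaluated on the orbits of $H_0$.

\section{Deflection in Kerr spacetime with a dipole magnetic field}\label{sec:KD}

\subsection{The Kerr-dipole background}

We use Boyer-Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$ and $|a|\le M$. The Kerr metric is determined by
\begin{align}\label{kerr}
\Sigma\,g^{\rho\sigma}\pi_\rho\pi_\sigma=\Delta\pi_r^2+\pi_\theta^2+\frac{(\pi_\phi+a\sin^2\theta\,\pi_t)^2}{\sin^2\theta}-\frac{[(r^2+a^2)\pi_t+a\pi_\phi]^2}{\Delta}.
\end{align}
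The potential therefore enters only through two combinations. For the dipole of Ref.~\cite{Petterson}, as written in Eq.~(32) of Ref.~\cite{LJ}, the factor $\Sigma$ cancels from both:
\begin{subequations}\label{pot}
\begin{align}
A_\phi+a\sin^2\theta\,A_t&=\mu f\sin^2\theta,& f&=\frac{3}{4\zeta^2}\big[(r^2-a^2)\Lambda-r-M\big],\\
(r^2+a^2)A_t+aA_\phi&=\tfrac12a\mu g\,(1+\cos^2\theta),& g&=\frac{3}{2\zeta^2}\big[r-M-\Delta\Lambda\big].
\end{align}
\end{subequations}
Here $\zeta=\sqrt{M^2-a^2}$ and $\Lambda=\frac1{2\zeta}\ln\frac{r-M+\zeta}{r-M-\zeta}$. With a prime denoting $d/du$, direct calculation gives
\begin{align}\label{gseries}
f=\frac{g+ug'}{2},\qquad g=\sum_{j\ge0}g_ju^{j+1},\qquad g_j=\frac34\int_{-1}^1(1-w^2)(M+\zeta w)^j\,dw .
\end{align}
Each $g_j$ is a polynomial in $M$ and $a^2$, and $0\le g_j\le(2M)^j$. Below we use $F=1-2Mu$ and $D=u^2\Delta=F+a^2u^2$.

\subsection{Equatorial deflection to all orders}\label{sec:eq}

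At $\theta=\pi/2$, Eqs.~\eqref{JR} and \eqref{pot} give $\mathcal E=\nu-a\kappa u^3g'/2$ and
\begin{align}\label{data}
S=\frac{\sqrt F}{D},\qquad T^2=\gamma\,\frac DF,\qquad
\gamma=1+\frac{\mathcal E^2-\nu^2F}{F},\qquad
\beta=\kappa f+\frac{a^2\kappa u^3g'/2-2\nu Mau}{F}.
\end{align}
Inserted in Eq.~\eqref{allorder}, these functions give the deflection angle at every order.

To bound the series, take $R=\max\{8\nu^2M,\sqrt{|\kappa|}\}$ and $|u|\le1/R$. Then $|F|\ge3/4$, and Eq.~\eqref{gseries} gives $|g'|\le16/9$ and $|f|\le14|u|/9$. It follows that
\begin{align}
|\gamma-1|\le\frac43\Big(\frac14+\frac29+\frac1{81}\Big)<\frac23,\qquad
\Big|\frac DF-1\Big|\le\frac1{48},\qquad
\frac{|\beta|}{R}\le\frac{14}9+\frac43\Big(\frac1{72}+\frac1{32}\Big)<\frac53 .
\end{align}
Thus $S$ and $T$ are analytic and have no zeros on the disc. We may take $S_*=6/5$, $T_*=4/3$ and $\beta_*=5R/3$. By Eq.~\eqref{cauchy}, every equatorial particle with $b>b_*$ returns to infinity, and
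\begin{align}\label{remainder}
\bigg|\delta-\sum_{n=1}^N\delta^{(n)}\bigg|\le\frac{16}{15}\,\frac{(b_*/b)^{N+1}}{1-b_*/b},\qquad
b_*=3\max\bigg\{\frac{8M}{v^2},\sqrt{\frac{|q\mu|}{Ev}}\bigg\}.
\end{align}
The factor $3$ cannot be lowered below $2$. Indeed, for $M=a=0$ Eq.~\eqref{allorder} gives $\delta^{(2k)}=I_k\binom{2k-1}{k-1}(s\kappa/b^2)^k$, and this series diverges for $b<2\sqrt{|\kappa|}$.

The low orders follow from the expansions in Appendix~\ref{app:eq}:
\begin{align}\label{eq4}
\delta=\frac{\sigma_1}{b}+\frac{\sigma_2+sd_2}{b^2}+\frac{\sigma_3+2Q+sd_3}{b^3}+\frac{\sigma_4+3C_z+s(d_4+3K)}{b^4}+\delta^{(5)}+\Or(\varepsilon^6).
\end{align}
Here the Schwarzschild coefficients are
\begin{align}
\sigma_1&=2(1+\nu^2)M,\qquad \sigma_2=\tfrac{3\pi}4(1+4\nu^2)M^2,\qquad \sigma_3=\tfrac23(5+45\nu^2+15\nu^4-\nu^6)M^3,\nn\\
\sigma_4&=\tfrac{105\pi}{64}(1+16\nu^2+16\nu^4)M^4,\qquad
\sigma_5=\tfrac25(21+525\nu^2+1050\nu^4+210\nu^6-15\nu^8+\nu^{10})M^5 .
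\end{align}
With $\eta=15+72\nu^2+8\nu^4$, the other constants are
\begin{subequations}\label{constants}
\begin{align}
d_2&=2(\kappa-2\nu Ma),\qquad d_3=\tfrac\pi2M\big[(5+4\nu^2)\kappa-4(3+2\nu^2)\nu Ma\big],\\
d_4&=M^2\big[\tfrac65(18+45\nu^2+5\nu^4)\kappa-12(5+10\nu^2+\nu^4)\nu Ma\big],\\
Q&=(1+\nu^2)Ma^2-\nu a\kappa,\qquad K=\tfrac45a^2\kappa-\tfrac43\nu Ma^3,\\
C_z&=\tfrac{\pi}{16}\big[8\kappa^2-(52+8\nu^2)\nu Ma\kappa+\eta M^2a^2\big].
\end{align}
\end{subequations}
The first three orders are the result of Ref.~\cite{LJ}. The charge-dependent part of the fourth agrees with Eq.~(30e) of Ref.~\cite{WJ}. The next term is
\begin{align}
b^5\delta^{(5)}={}&\sigma_5+4(7+75\nu^2+45\nu^4+\nu^6)M^3a^2+2(1+\nu^2)Ma^4+8(4+3\nu^2)M\kappa^2\nn\\
&-\tfrac45\big[(237+190\nu^2+5\nu^4)M^2+3a^2\big]\nu a\kappa\nn\\
&+s\pi\Big[\tfrac3{40}(223+1152\nu^2+520\nu^4)M^3\kappa+\tfrac9{20}(17+28\nu^2)Ma^2\kappa-3\nu a\kappa^2\nn\\
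&\qquad\quad-\tfrac{21}2(5+20\nu^2+8\nu^4)\nu M^4a-3(5+4\nu^2)\nu M^2a^3\Big].
\end{align}

\subsection{Inclined trajectories and convergence}\label{sec:conv}

Put $\pi_\rho=p_\rho-qA_\rho/(Ev)$ and $p_t=-\nu$ in Eq.~\eqref{kerr}. The mass-shell condition, multiplied by $\Sigma$, becomes
\begin{align}\label{H}
2H\equiv\Delta p_r^2+J^2-r^2V-Y\cos^2\theta=0 .
\end{align}
With $P=(r^2+a^2)\nu-a\ell+a\kappa g/2$, the two potentials are
\begin{subequations}\label{VY}
\begin{align}
r^2V&=\frac{P^2}{\Delta}+2\ell(\nu a+\kappa f)-(\nu a+\kappa f)^2-(\nu^2-1)r^2,\\
Y&=a^2+2\nu a\kappa f+\kappa^2f^2+\frac{a\kappa gP}{\Delta}+\frac{a^2\kappa^2g^2\cos^2\theta}{4\Delta}.
\end{align}
\end{subequations}
The function $H$ generates the orbits in Mino time $\lambda$~\cite{Mino}. When $\kappa\neq0$, the dependence of $Y$ on $r$ prevents separation of variables.

The equations of motion are nevertheless regular at infinity. On the level $H=0$, the radial ones are
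\begin{align}
\frac{du}{d\lambda}=-Dp_r,\qquad
\frac{dp_r}{d\lambda}=\frac12\,\partial_u\big(Dp_r^2+u^2J^2-V-u^2Y\cos^2\theta\big).
\end{align}
The functions $V$ and $Y$ are analytic at $u=0$, where $V=1$. The angular equations contain $V$ only through $r^2\partial_\ell V$, which is also analytic because $\partial_\ell V=\Or(u^3)$.

In units of $b$, we thus have an analytic system of differential equations whose parameters are $M/b$, $a/b$ and $\kappa/b^2$. The initial data are $u=0$, $p_r=-1$, $\mathbf n=-\vk$ and $\mathbf J=b\,\vl$. When the parameters vanish, $u=\sin(b\lambda)/b$ returns to zero transversally at $\lambda=\pi/b$. Analytic dependence on parameters and the implicit function theorem then show that the outgoing state is analytic in the three parameters near zero. The sphere of orientations is compact. Hence, for each $v$, the series for $\delta_\parallel$ and $\delta_\perp$ converge for all sufficiently large $b$, uniformly in $(x,y,z)$. The same regularity lets us take $r_1\to\infty$ in Eq.~\eqref{variation}.

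Next, split $H=H_0+\tau H_1$, where $H_1=-\frac12Y\cos^2\theta$ and $\tau$ is eventually set to $1$. Since $Y=a^2+\Or(\varepsilon^3)$, the scattering map is analytic in $\varepsilon$ and $\tau\varepsilon^2$. The terms omitted from Eq.~\eqref{variation} are therefore a multiple of $a^4/b^4$ plus $\Or(\varepsilon^5)$.

For $M=\kappa=0$, Eq.~\eqref{H} describes free motion in spheroidal coordinates, and $\vk'=\vk$ for every $a$. The exact angles therefore contain no pure power of $a$. We conclude that \emph{the first variation gives the deflection through fourth order, provided that pure $a^4$ terms are discarded}. We discard them from now on.

\subsection{The generator through fourth order}

The Hamiltonian $H_0$ depends on the angular variables only through the commuting constants $J=b$ and $\ell=bz$. Its flow is a rotation about $\mathbf J$ through $\chi=J\int d\lambda$, together with a rotation about $\vs$ through $\omega_0=-\frac12\int r^2\partial_\ell V\,d\lambda$. The radial motion obeys $(du/d\lambda)^2=D(V-u^2J^2)$.

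For small $\varepsilon$, Eq.~\eqref{inv} applies to both integrals with $\Psi=\sqrt V/J$ and $u_*=2/b$. In terms of $c_k(\ell)=[u^k]D^{-1/2}V^{k/2}$, it gives
\begin{align}
\chi=\sum_{k\ge0}\frac{I_kc_k}{J^k},\qquad
\omega_0=-\sum_{k\ge0}\frac{I_k\,\partial_\ell c_{k+2}}{(k+2)J^{k+1}} .
\end{align}
The recurrence for $I_k$ shows that $\chi-\pi=\partial_J\Phi_0$ and $\omega_0=\partial_\ell\Phi_0$, where
\begin{align}\label{Phi0}
\Phi_0(J,\ell)=\sigma_1\ln J-\sum_{k\ge2}\frac{I_k\,c_k(\ell)}{(k-1)J^{k-1}} .
\end{align}
The two halves of the orbit contribute equally, and our labeling of states absorbs the angle $\pi$. Each half therefore acts as $\exp X_{\Phi_0/2}$.

We express $W$ in terms of the state at periapsis, and let $\psi$ be $J$ times the Mino time measured from there. Rotation about $\vs$ leaves $\theta$ unchanged, so $\cos\theta=x\cos\psi+y\sin\psi$ with the periapsis values of $x$ and $y$. Through fourth order $Y$ is independent of $\theta$, and so it is even in $\psi$. Hence
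\begin{align}\label{W}
W=-\frac{(1-z^2)\mathcal A+(x^2-y^2)\mathcal B}{4b},\qquad
\mathcal A=\int_{-\chi/2}^{\chi/2}Y\,d\psi,\qquad
\mathcal B=\int_{-\chi/2}^{\chi/2}Y\cos2\psi\,d\psi .
\end{align}
The $\mathcal A$ term depends only on $b$ and $z$, so it commutes with $\Phi_0$. The $\mathcal B$ term is of third order (Appendix~\ref{app:gen}). Up to $\Or(\varepsilon^5)$, the scattering map is therefore
\begin{align}\label{split}
\exp X_{\Phi/2}\circ\exp X_\Xi\circ\exp X_{\Phi/2},\qquad
\Phi=\Phi_0-\frac{(1-z^2)\mathcal A}{4b},\qquad \Xi=-\frac{(x^2-y^2)\mathcal B}{4b}.
\end{align}

The functions $\Phi_0$, $\mathcal A$ and $\mathcal B$ are evaluated in Appendix~\ref{app:gen}. One finds $\Xi=Q(x^2-y^2)/(2b^2)+\Or(\varepsilon^4)$. The sum $\N=\Phi+\Xi$ is
\begin{align}\label{N}
\N={}&\sigma_1\ln b-\frac{\sigma_2+d_2z}{b}-\frac1{b^2}\Big[\frac{\sigma_3+d_3z}{2}+Q(z^2-x^2)\Big]\nn\\
&-\frac1{b^3}\Big[\frac{\sigma_4+d_4z}{3}+Kz(z^2-3x^2)+C_xx^2+C_yy^2+C_zz^2\Big].
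\end{align}
It contains two constants that are absent from the equatorial angle:
\begin{subequations}\label{Cxy}
\begin{align}
C_x&=-\tfrac{\pi}{32}\big[2\kappa^2-(34+8\nu^2)\nu Ma\kappa+\eta M^2a^2\big],\\
C_y&=-\tfrac{\pi}{32}\big[6\kappa^2-(22+8\nu^2)\nu Ma\kappa+(3+24\nu^2+8\nu^4)M^2a^2\big].
\end{align}
\end{subequations}

\subsection{Deflection angles at arbitrary inclination}

It remains to apply the map \eqref{split} to $\vk$. We neglect $\Or(\varepsilon^5)$ throughout.

First omit $\Xi$. Define
\begin{align}\label{aw}
\alpha=\partial_b\Phi\big|_z=\frac{\sigma_1}{b}+\frac{\sigma_2+d_2z}{b^2}+\dots,\qquad
\omega=\frac{\partial_z\Phi}{b}=-\frac{d_2}{b^2}-\frac{d_3/2+3Qz}{b^3}+\dots .
\end{align}
The flow of $\Phi$ rotates the frame about $\vl$ through $\alpha-z\omega$, giving $(\ve_1,\vk_1,\vl)$, and then about $\vs$ through $\omega$. Thus
\begin{align}
\vk'=\vk_1+\omega\,\vs\times\vk_1+\tfrac12\omega^2\,\vs\times(\vs\times\vk_1).
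\end{align}
Its $\ve_1$ component is $-\omega z+\frac12\omega^2xy$, and its $\vl$ component is $\omega\,\vs\cdot\ve_1+\frac12\omega^2yz$. Also $\vs\cdot\ve_1=x\cos\alpha+y\sin\alpha-\omega yz+\Or(\varepsilon^3)$. Comparison with Eq.~\eqref{angles} gives
\begin{align}\label{partPhi}
\delta^\Phi_\parallel=\alpha-\tfrac12\omega^2xy,\qquad
\delta^\Phi_\perp=\omega(x\cos\alpha+y\sin\alpha)-\tfrac12\omega^2yz .
\end{align}

Now include $\Xi$. Because it is of third order, we need the two half flows only to first order, where each rotates the frame about $\vl$ through $\sigma_1/(2b)$. So $\Xi$ acts at
\begin{align}
\bar x=x+\frac{\sigma_1y}{2b},\qquad \bar y=y-\frac{\sigma_1x}{2b}.
\end{align}
There it rotates the frame by $\bm\Omega$ and shifts $b$ by $\dot b$, as given by Eq.~\eqref{flow}. After the second half flow, it has added $\Omega_l-\sigma_1\dot b/(2b^2)$ to $\delta_\parallel$ and $\Omega_e+\sigma_1\Omega_k/(2b)$ to $\delta_\perp$. The leading term of $\Xi$ gives
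\begin{align}
\Omega_l=-\frac{Q(\bar x^2-\bar y^2)}{b^3},\qquad \Omega_e=-\frac{Q\bar xz}{b^3},\qquad
\Omega_k=\frac{Q\bar yz}{b^3},\qquad \dot b=-\frac{2Q\bar x\bar y}{b^2}.
\end{align}
The $\sigma_1Q$ terms cancel in $\delta_\perp$ but not in $\delta_\parallel$. In terms of the incoming data,
\begin{align}\label{partXi}
\delta^\Xi_\parallel=\partial_b\Xi-\frac{\sigma_1Qxy}{b^4},\qquad
\delta^\Xi_\perp=\frac{(x\partial_z-z\partial_x)\Xi}{b}.
\end{align}

We add Eqs.~\eqref{partPhi} and \eqref{partXi}, insert Eqs.~\eqref{N} and \eqref{aw}, and set $\Gamma=\sigma_1Q+d_2^2/2$. The in-plane angle is
\begin{align}\label{mainpar}
\delta_\parallel={}&\frac{\sigma_1}{b}+\frac{\sigma_2+d_2z}{b^2}+\frac{\sigma_3+d_3z+2Q(z^2-x^2)}{b^3}\nn\\
&+\frac{\sigma_4+d_4z+3Kz(z^2-3x^2)+3(C_xx^2+C_yy^2+C_zz^2)-\Gamma xy}{b^4}+\Or(\varepsilon^5),
\end{align}
and the out-of-plane angle is
\begin{align}\label{mainperp}
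\delta_\perp={}&-\frac{d_2x}{b^2}-\frac{(\frac12d_3+4Qz)x+\sigma_1d_2y}{b^3}\nn\\
&-\frac{\big[\frac13d_4-\frac12\sigma_1^2d_2+3K(3z^2-x^2)+2(C_z-C_x)z\big]x}{b^4}
-\frac{\big[\sigma_2d_2+\frac12\sigma_1d_3+3\Gamma z\big]y}{b^4}+\Or(\varepsilon^5).
\end{align}
By Sec.~\ref{sec:conv}, both remainders are uniform in the orientation.

We note three checks.
\begin{enumerate}
\item For $x=y=0$, the angle $\delta_\perp$ vanishes and Eq.~\eqref{mainpar} reduces to Eq.~\eqref{eq4}. That equation came from a different expansion, based on the Randers data.
\item The pure $a^2$ terms of $\Phi_0$ and $W$ cancel, as free motion requires. We did not impose this cancellation.
\item For $\kappa=0$ and $v\to1$, the $M^2a/b^3$ terms of $(\delta_\parallel,\delta_\perp)$ have coefficients $(-10\pi z,\,5\pi x+16y)$. This agrees with the result for light in Eq.~(68) of Ref.~\cite{chiral}, whose normal vector is $-\vl$.
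\end{enumerate}

\section{Discussion of results}\label{sec:dis}

\subsection{Finslerian effect}

A Randers metric has reversible geodesics exactly when its one-form is closed~\cite{Crampin}. Li and Jia pointed out that the prograde and retrograde angles $\delta_\pm$ then coincide~\cite{LJ}. Equation~\eqref{allorder} supplies the converse for the metrics of Sec.~\ref{sec:inv}. If $\beta_ju^j$ is the first nonzero term of $\beta$, then
\begin{align}
\delta_+-\delta_-=\frac{2jI_j\beta_j}{b^{j+1}}+\Or(b^{-j-2}).
\end{align}
So the two angles agree for all large $b$ if and only if $\beta\equiv0$. For the Kerr-dipole field with $M>0$, Eq.~\eqref{betas} shows that $\beta_1=\beta_2=0$ already forces $a=\kappa=0$.

Reversing the metric amounts to $(a,\kappa)\to(-a,-\kappa)$. The constants $d_n$ and $K$ change sign, while $Q$, $\Gamma$ and $C_{x,y,z}$ do not. The out-of-plane deflection is thus purely Finslerian at second order, and it acquires a reversible part at third order.

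The balance $q\mu=2MaE$ is the condition $d_2=0$. It removes all dependence on orientation at second order, in both angles. At the balance, $d_3=-\pi\nu M^2a$ and $Q=(1-\nu^2)Ma^2$. With $\delta_S$ the Schwarzschild angle, the remaining anisotropy is
\begin{align}
\delta_\parallel-\delta_S&=-\frac{\pi\nu M^2a\,z+2(\nu^2-1)Ma^2(z^2-x^2)}{b^3}+\Or(\varepsilon^4),\nn\\
\delta_\perp&=\frac{\big[\frac\pi2\nu M^2a+4(\nu^2-1)Ma^2z\big]x}{b^3}+\Or(\varepsilon^4).
\end{align}
As $v\to1$, the same balance also cancels the quadrupole $Q$, and only the $M^2a$ terms survive at this order.

\subsection{Effect of the magnetic field}

At second order, the dipole adds $2\kappa(z,-x)/b^2$ to $(\delta_\parallel,\delta_\perp)$. The size of this term depends on the orientation only through the angle between $\vk$ and the axis. For polar orbits, which have $z=0$, it lies entirely out of the plane.

The term vanishes for incidence parallel to the axis, where $y=1$. Such a ray is still twisted out of its plane, because gravity first bends it across the field:
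\begin{align}
\delta_\perp=-\frac{4M}{vb^3}\Big(1+\frac1{v^2}\Big)\Big(\frac{q\mu}{E}-2Ma\Big)+\Or(\varepsilon^4).
\end{align}

The terms linear in $a$ and $\kappa$ can be given to all orders in $M/b$ for every orientation. Since $Y$ is at least quadratic in $(a,\kappa)$, the generator at linear order is $\Phi_0$, and it is an affine function of $z$. Its values at $z=\pm1$ therefore determine it. Let $sd_n/b^n$ be the part of Eq.~\eqref{allorder} that is linear in $(a,\kappa)$, which extends the definition in Eq.~\eqref{constants}. Equation~\eqref{partPhi} is exact to first order in $\omega$. Hence, up to terms quadratic in $(a,\kappa)$,
\begin{align}
\delta_\parallel=\delta_S+z\sum_{n\ge2}\frac{d_n}{b^n},\qquad
\delta_\perp=-(x\cos\delta_S+y\sin\delta_S)\sum_{n\ge2}\frac{d_n}{(n-1)b^n}.
\end{align}

\subsection{Gravitational lensing}

Through second order, the transverse deflection $-\delta_\parallel\ve+\delta_\perp\vl$ equals $-\nabla_{\mathbf b}\N$, where $\mathbf b=b\,\ve$. Since $z=\ve\cdot(\vk\times\vs)$, we can write
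\begin{align}
\sigma_1\ln b-\frac{d_2z}{b}=\sigma_1\Big[\ln|\mathbf b-\mathbf d|+\Or\Big(\frac{|\mathbf d|^2}{b^2}\Big)\Big],\qquad
\mathbf d=\frac{v}{1+v^2}\Big(\frac{q\mu}{EM}-2a\Big)\,\vk\times\vs .
\end{align}
For $|\mathbf d|\ll b$, the lens therefore acts at this order like a Schwarzschild lens displaced by $\mathbf d$, perpendicular to the projected axis.

For light, this is the known degeneracy between the spin of a lens and its position~\cite{AK}. For charged signals the displacement depends on $q/E$. Two signals of equal energy and speed, but opposite charge, see lens centers separated by $2vq\mu\,(\vk\times\vs)/[(1+v^2)EM]$. This separation is independent of both the spin and the true position of the lens.

\section{Conclusion}\label{sec:con}

We have obtained the weak deflection of a charged particle by a Kerr black hole with a dipole magnetic field for every direction of incidence. Although the motion does not separate, the scattering map is analytic at large impact parameter. A single first-order variation determines both deflection angles through fourth order. In the equatorial plane, Eqs.~\eqref{allorder}, \eqref{data} and \eqref{remainder} give every order together with an explicit error bound.

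The field is a test field aligned with the spin, and radiation reaction is neglected. For inclined orbits, the source and the observer are at infinity, and we have proved convergence without computing an explicit radius. Finding that radius and including finite distances remain open.

\appendix

\section{Equatorial coefficients}\label{app:eq}

Equation~\eqref{gseries} gives $g=u+Mu^2+\frac15(6M^2-a^2)u^3+\frac15(8M^3-3Ma^2)u^4+\dots$. Hence $\beta=\sum_j\beta_ju^j$, with
\begin{align}\label{betas}
\beta_1&=\kappa-2\nu Ma,&\beta_2&=\tfrac32M\kappa-4\nu M^2a,\nn\\
\beta_3&=\tfrac1{10}(24M^2+a^2)\kappa-8\nu M^3a,&\beta_4&=\tfrac12(8M^2+a^2)M\kappa-16\nu M^4a .
\end{align}
Let $V_S=1+2\nu^2Mu/F$. Then $ST^k=F^{-1/2}(1+a^2u^2/F)^{k/2-1}\gamma^{k/2}$, where $\gamma=V_S-\nu a\kappa u^3g'/F+\Or(u^6)$. The expansions in both appendices use
\begin{align}
[u^n]F^{-p}V_S^{k/2}=(2M)^n\sum_{j=0}^n\binom{k/2}{j}\frac{(p+j)_{n-j}}{(n-j)!}\,\nu^{2j},
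\end{align}
where $(p)_n$ is the rising factorial. In particular, $\sigma_n=I_n[u^n]F^{-1/2}V_S^{n/2}$. The required terms are
\begin{align}
ST={}&1+(\sigma_1/I_1)u+\dots,\qquad ST^2=1+(1+2\nu^2)Mu+(\sigma_2/I_2)u^2+\dots,\nn\\
ST^3={}&1+(1+3\nu^2)Mu+\tfrac12\big[3(1+6\nu^2+\nu^4)M^2+a^2\big]u^2+\big(\sigma_3/I_3+\tfrac32Q\big)u^3+\dots,\nn\\
ST^4={}&1+(1+4\nu^2)Mu+\big[(\tfrac32+12\nu^2+4\nu^4)M^2+a^2\big]u^2\nn\\
&+\big[(\tfrac52+30\nu^2+20\nu^4)M^3+(3+4\nu^2)Ma^2-2\nu a\kappa\big]u^3\nn\\
&+\big[\sigma_4/I_4+(\tfrac{15}2+20\nu^2+4\nu^4)M^2a^2-2(5+2\nu^2)\nu Ma\kappa\big]u^4+\dots,\nn\\
[u^5]ST^5={}&\sigma_5/I_5+\tfrac{15}4(7+35\nu^2+21\nu^4+\nu^6)M^3a^2+\tfrac{15}8(1+\nu^2)Ma^4\nn\\
&-\tfrac34\big[(57+70\nu^2+5\nu^4)M^2+3a^2\big]\nu a\kappa .
\end{align}

\section{Coefficients of the generator}\label{app:gen}

Here we drop $\Or(\varepsilon^5)$ terms and pure $a^4$ terms. Equation~\eqref{VY} becomes
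\begin{align}
V={}&V_S-\nu a\kappa u^3-(\kappa^2+4\nu^2M^2a^2)u^4+2\ell u^3\big[\beta_1+\beta_2u+(\beta_3-a^2\beta_1)u^2\big]+\frac{\ell^2a^2u^4}{F},\nn\\
Y={}&a^2+3\nu a\kappa u+(\kappa^2+6\nu Ma\kappa)u^2-a^2\kappa\ell u^3 .
\end{align}
We also have $D^{-1/2}=F^{-1/2}-\frac12a^2u^2F^{-3/2}$.

A term of $c_k$ proportional to $\ell^j$ has order $k-j$ and requires $k\ge2j$. Thus only $k\le8$ can contribute, and $k=8$ gives only a pure $a^4$ term. The remaining coefficients are
\begin{align}
c_2&=\sigma_2/I_2-\tfrac12a^2,\nn\\
c_3&=\sigma_3/I_3-\tfrac32(1+\nu^2)Ma^2-\tfrac32\nu a\kappa+\tfrac32\ell d_2,\nn\\
c_4&=\sigma_4/I_4-\tfrac14\eta M^2a^2-2\kappa^2-2(1+2\nu^2)\nu Ma\kappa+\tfrac4\pi\ell d_3+2\ell^2a^2,\nn\\
c_5&=\ell\big(\tfrac54d_4-7a^2\kappa+15\nu Ma^3\big)+\tfrac{15}2\ell^2(1+\nu^2)Ma^2,\nn\\
c_6&=\ell^2\big(\tfrac32\eta M^2a^2+12\kappa^2-48\nu Ma\kappa\big),\qquad c_7=\tfrac{35}2\ell^3a^2\beta_1 .
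\end{align}
For $k=2,\dots,7$, the weights $I_k/(k-1)$ in Eq.~\eqref{Phi0} are $\frac\pi2,\frac23,\frac\pi8,\frac4{15},\frac\pi{16},\frac{16}{105}$. Setting $\ell=bz$ gives $\Phi_0=\sigma_1\ln b-\sum_{j=2}^4n_jb^{1-j}$, with
\begin{align}
n_2={}&\sigma_2+d_2z-\tfrac\pi4a^2(1-z^2),\nn\\
n_3={}&\tfrac12(\sigma_3+d_3z)+(1+\nu^2)Ma^2(2z^2-1)-\nu a\kappa,\nn\\
n_4={}&\tfrac13(\sigma_4+d_4z)+\tfrac\pi{32}(\eta M^2a^2+8\kappa^2)(3z^2-1)-\tfrac\pi4(1+2\nu^2+12z^2)\nu Ma\kappa\nn\\
&+\tfrac4{15}(10z^2-7)z\,a^2\kappa+\tfrac43(3-4z^2)z\,\nu Ma^3 .
\end{align}

The constant term of $Y$ contributes $a^2\chi$ to $\mathcal A$ and $a^2\sin\chi$ to $\mathcal B$. Here it suffices to use $\chi=\pi+\sigma_1/b+(\sigma_2+2d_2z)/b^2$.

For the other terms of $Y$ we need the orbit only to first order. It obeys $d^2u/d\psi^2+u=M(\nu^2-1)/b^2+3Mu^2$, with the periapsis at $bu=1+\nu^2M/b$. Therefore
\begin{align}
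u=\frac{\cos\psi}{b}+\frac{M(\nu^2+\sin^2\psi)}{b^2}.
\end{align}
To the accuracy required, this gives
\begin{align}
\int u\,d\psi&=\frac2b+\frac{\pi(1+2\nu^2)M}{2b^2},&\int u^2d\psi&=\frac{\pi}{2b^2},&\int u^3d\psi&=\frac4{3b^3},\nn\\
\int u\cos2\psi\,d\psi&=\frac2{3b}-\frac{\pi M}{4b^2},&\int u^2\cos2\psi\,d\psi&=\frac{\pi}{4b^2},&\int u^3\cos2\psi\,d\psi&=\frac4{5b^3}.
\end{align}
The shift of the endpoints does not contribute at this order, because $u$ vanishes there. Consequently,
\begin{align}
\mathcal A&=\pi a^2+\frac{\sigma_1a^2+6\nu a\kappa}{b}+\frac{a^2(\sigma_2+2d_2z)+\frac{3\pi}2(3+2\nu^2)\nu Ma\kappa+\frac\pi2\kappa^2-\frac43za^2\kappa}{b^2},\nn\\
\mathcal B&=-\frac{2Q}{b}+\frac{-a^2(\sigma_2+2d_2z)+\frac{3\pi}4\nu Ma\kappa+\frac\pi4\kappa^2-\frac45za^2\kappa}{b^2}.
\end{align}
Adding $\Phi_0$ to $W$ from Eq.~\eqref{W}, and using $x^2+y^2+z^2=1$, gives Eqs.~\eqref{N} and \eqref{Cxy}. The third-order term of $\Phi$ alone is $-[\sigma_3+d_3z+Q(3z^2-1)]/(2b^2)$, which gives the value of $\omega$ in Eq.~\eqref{aw}.

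\end{document}
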